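# A short proof that upper regular sparse graphs have limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes, Cohn and Zhao proved that every $L^p$ upper regular sequence of weighted graphs, $p>1$, has a subsequence converging in the cut metric to an $L^p$ graphon. We prove this in full generality from one elementary lemma and one application of martingale convergence. The proof needs no regularity lemma, energy increment, truncation, or estimate for the edge weight carried by small sets.

## 1. Introduction

### The theorem

A *graphon* is a symmetric integrable function $W:[0,1]^2\to\mathbb R$. The cut norm and cut distance are
$$\|W\|_\square=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}W\Big|,\qquad \delta_\square(U,W)=\inf_\sigma\|U^\sigma-W\|_\square,$$
where $S,T$ are measurable, $\sigma$ ranges over measure-preserving bijections of $[0,1]$, and $U^\sigma(x,y)=U(\sigma x,\sigma y)$. For a finite partition $\mathcal P$ of $[0,1]$, the graphon $W_{\mathcal P}$ is obtained by averaging $W$ over each $A\times A'$ with $A,A'\in\mathcal P$.

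A *weighted graph* $G$ has a finite vertex set $V$, vertex weights $\alpha_v>0$, which we scale to sum to $1$, and symmetric real edge weights $\beta_{uv}$. Loops and negative edge weights are allowed. Write $\alpha(A)=\sum_{v\in A}\alpha_v$.

Given an ordering of $V$, divide $[0,1]$ into consecutive intervals $I_v$ of lengths $\alpha_v$, and let $W^G=\beta_{uv}$ on $I_u\times I_v$. We identify $v$ with $I_v$. Reordering $V$ changes $W^G$ by a measure-preserving bijection. Put $\|G\|_1=\|W^G\|_1$, which is assumed nonzero whenever we divide by it.

The graph $G$ is *$(C,\eta)$-upper $L^p$ regular* if all $\alpha_v\le\eta$ and
$$\|(W^G/\|G\|_1)_{\mathcal P}\|_p\le C$$
for every partition $\mathcal P$ of $V$ into parts of weight at least $\eta$. A sequence $(G_n)$ is *$C$-upper $L^p$ regular* if, for each $\eta>0$, all but finitely many $G_n$ are $(C+\eta,\eta)$-upper $L^p$ regular.

**Theorem 1** (Borgs, Chayes, Cohn and Zhao [1, Theorem 2.8]). *Let $1<p\le\infty$, and let $(G_n)$ be a $C$-upper $L^p$ regular sequence of weighted graphs. Then there is a graphon $W$ with $\|W\|_p\le C$ such that*
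$$\liminf_{n\to\infty}\delta_\square\big(W^{G_n}/\|G_n\|_1,\;W\big)=0.$$
*In fact, for suitable vertex orderings, a subsequence of $W^{G_n}/\|G_n\|_1$ converges to $W$ in the cut norm.*

In [1] the last sentence takes a further argument (Proposition 5.2 there).

### Previous proofs

The bounded dense case is the compactness theorem of Lovász and Szegedy [2], proved from the weak regularity lemma of Frieze and Kannan [3] and martingale convergence. Bollobás and Riordan [4] treated sparse graphs with $p=\infty$.

The proof of Theorem 1 in [1, §§3–5] has four stages:

1. Estimates for small sets show that a cut can be perturbed to avoid small parts, about which upper regularity says nothing (Lemmas 4.1, 4.2 and 4.6).
2. An energy increment, with a truncation when $p<2$, gives a regularity lemma for upper regular graphs (Theorems 4.3 and 4.5).
3. A second energy increment and truncation give an equitable regularity lemma for $L^p$ graphons (Lemmas 3.1–3.4).
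4. A diagonal argument and martingale convergence produce the limit (Theorem 2.13).

Later work gives alternatives to parts of this. Regts [5] replaced stages 3 and 4 by a Hilbert space regularity lemma and weak compactness. Dodos, Kanellopoulos and Karageorgos [6, 7] replaced truncation by a martingale inequality of Ricard and Xu [8]. For bounded graphons, Doležal and Hladký [9] avoided the regularity lemma by minimizing an entropy over weak\* limits.

The shortest argument I know for upper regular sequences is Mehrdad's [10, §§3–4], written for the class $L\log L$. It removes stage 3 and uses $\int\Psi(W_{\mathcal P})$ as the energy, where $\Psi(u)=(1+u)\log(1+u)-u$. It retains the small-set estimates, the perturbation of cuts and the energy increment, and it applies the resulting regularity lemma repeatedly. It also assumes nonnegative weights and upper regularity for all measurable partitions, so it does not cover Theorem 1 as stated.

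### What is new

The contribution is a new proof. It keeps stage 4 and replaces stages 1–3 by Lemma 2 below. There are two ideas.

* **Small parts can be avoided by an exact identity.** Any pair of sign functions gives a cut that is the sum of nine cuts, each splitting every current part into four large pieces. One of the nine retains a ninth of the discrepancy. There is no error term to estimate, so signs, loops and the value of $p$ play no role.
* **The partitions need not be proved regular.** We refine greedily, with no target accuracy, and pass to the limit. The error at step $k$ is at most nine times the next martingale increment. The convergence theorem that produces the limit therefore also makes the error tend to zero.

Refining along a cut comes from [3]. The diagonal martingale construction comes from [2], and we use it with intervals of unequal lengths, as in [10].

Sections 2 and 3 contain the entire proof. Section 4 derives the variants in [1], including $p=1$. The appendix proves the other principal result of [1], on random graphs.

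## 2. Refining without small parts

**Lemma 2.** *Let $W$ be the graphon of a weighted graph, and let $\mathcal P$ be a partition of its vertex set $V$ such that $\alpha_v\le\alpha(A)/100$ whenever $v\in A\in\mathcal P$. Then each $A\in\mathcal P$ can be split into four vertex sets, each of weight at least $\alpha(A)/100$, so that the resulting partition $\mathcal Q$ satisfies*
$$\|W-W_{\mathcal P}\|_\square\le 9\,\|W_{\mathcal Q}-W_{\mathcal P}\|_1 .$$

*Proof.* For $f,g:V\to[-1,1]$, put
$$B(f,g)=\iint (W-W_{\mathcal P})(x,y)\,f(x)g(y)\,dx\,dy .$$
Being bilinear, $B$ attains its maximum at a pair $f,g$ with values in $\{\pm1\}$. Fix such a pair. Then $B(f,g)\ge\|W-W_{\mathcal P}\|_\square$, because $\pm\int_{S\times T}(W-W_{\mathcal P})=B(\pm s,t)$, where $s(v)$ and $t(v)$ are the fractions of $I_v$ lying in $S$ and $T$.

Each $A\in\mathcal P$ has a subset of weight at least $\alpha(A)/4$ on which both $f$ and $g$ are constant. Inside this subset, adding one vertex at a time, choose nine disjoint sets with weights between $\alpha(A)/100$ and $2\alpha(A)/100$. There is room, since $18/100<1/4$. Place these nine sets in the cells of a $3\times3$ grid, one per cell. Do this for every $A$, using the same grid, and place all remaining vertices in arbitrary cells.

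Let $f_i$ be $f$ with its sign reversed on row $i$, and let $g_j$ be $g$ with its sign reversed on column $j$. Every vertex lies in exactly one row and one column, so
$$f=f_1+f_2+f_3,\qquad g=g_1+g_2+g_3 .$$
Hence $B(f,g)\le 9B(f_i,g_j)$ for some $i,j$.

Form $\mathcal Q$ by splitting each $A$ according to the value of $(f_i,g_j)\in\{\pm1\}^2$. A cell can be in or out of row $i$, and independently in or out of column $j$. So each of the four values is taken on the whole of one of the nine sets chosen in $A$, and each piece has weight at least $\alpha(A)/100$. Finally, $f_i$ and $g_j$ are constant on the parts of $\mathcal Q$, so
$$B(f_i,g_j)=\iint (W_{\mathcal Q}-W_{\mathcal P})(x,y)\,f_i(x)g_j(y)\,dx\,dy\le\|W_{\mathcal Q}-W_{\mathcal P}\|_1 .\qquad\blacksquare$$

## 3. Proof of Theorem 1

We use the martingale convergence theorem [11, Theorem 5.5.6]: *a uniformly integrable martingale converges almost everywhere and in $L^1$.* It applies in particular to martingales bounded in $L^p$ for some $p>1$.

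**Refine.** Let $W_n=W^{G_n}/\|G_n\|_1$. Start with $\mathcal P_{n,0}=\{V(G_n)\}$ and apply Lemma 2 to $W_n$ for as long as its hypothesis holds. This gives a finite chain of partitions $\mathcal P_{n,0},\mathcal P_{n,1},\dots$, where $\mathcal P_{n,k}$ has $4^k$ parts, each of weight at least $100^{-k}$. The largest vertex weight of $G_n$ tends to $0$, so for each fixed $k$ the partition $\mathcal P_{n,k}$ exists for all large $n$.

The partitions are nested, so we can order $V(G_n)$ so that all their parts are intervals. Write $W_{n,k}=(W_n)_{\mathcal P_{n,k}}$. Reordering does not affect the norms in Lemma 2, so
$$\|W_n-W_{n,k}\|_\square\le 9\,\|W_{n,k+1}-W_{n,k}\|_1. \tag{1}$$
Upper regularity gives, for every $k$,
$$\limsup_{n\to\infty}\|W_{n,k}\|_p\le C. \tag{2}$$

**Let $n\to\infty$.** The step function $W_{n,k}$ is described by $4^k$ interval lengths in $[100^{-k},1]$ and by $16^k$ values. These values have absolute value at most $100^{2k}\|W_{n,k}\|_1$, which is bounded in $n$ by (2). By a diagonal argument, pass to a subsequence along which the lengths and values converge for every $k$.

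Then $W_{n,k}$ converges boundedly almost everywhere, and hence in $L^1$, to a symmetric step function $U_k$ on the limiting interval partition $\mathcal P_k$. The nesting of the partitions and the identity $(W_{n,k+1})_{\mathcal P_{n,k}}=W_{n,k}$ pass to the limit. Thus $\mathcal P_{k+1}$ refines $\mathcal P_k$ and $(U_{k+1})_{\mathcal P_k}=U_k$, which says that $(U_k)$ is a martingale on $[0,1]^2$. By (2) and Fatou's lemma (or directly, if $p=\infty$), $\|U_k\|_p\le C$.

**Let $k\to\infty$.** By martingale convergence, $U_k$ converges almost everywhere and in $L^1$ to a graphon $W$, and again $\|W\|_p\le C$. Since $\|\cdot\|_\square\le\|\cdot\|_1$, inequality (1) gives
$$\|W_n-W\|_\square\le 9\,\|W_{n,k+1}-W_{n,k}\|_1+\|W_{n,k}-W\|_1 .$$
Along our subsequence, therefore, for every $k$,
$$\limsup_{n\to\infty}\|W_n-W\|_\square\le 9\,\|U_{k+1}-U_k\|_1+\|U_k-W\|_1 .$$
The right side tends to $0$ as $k\to\infty$. $\blacksquare$

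**Remark.** Only an easy case of martingale convergence is needed, and it can be checked directly. Let $W$ be a weak\* limit point of $(U_k)$ in the ball of radius $C$ in $L^p$. Testing against rectangles gives $W_{\mathcal P_k}=U_k$. The intervals of $\mathcal P_k$ have length at most $0.97^k$, so $F_{\mathcal P_k}\to F$ in $L^1$ for continuous $F$. Averaging contracts the $L^1$ norm, so by density the same holds for $F=W$.

## 4. Variants

The proof never used the normalization $\|W_n\|_1=1$. It used only that the largest vertex weight tends to $0$, together with (2). This gives the other existence theorems of [1].

For a sequence of graphons $W_n$, being $C$-upper $L^p$ regular means the following: for each $\eta>0$ and all large $n$, we have $\|(W_n)_{\mathcal P}\|_p\le C+\eta$ for every measurable partition $\mathcal P$ with parts of measure at least $\eta$.

**Corollary 3** ([1, Theorems 2.9 and 2.13]). *Let $1<p\le\infty$. Every $C$-upper $L^p$ regular sequence of graphons has a subsequence converging in $\delta_\square$ to a graphon $W$ with $\|W\|_p\le C$. In particular, $\{W:\|W\|_p\le C\}$ is compact in $\delta_\square$.*

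*Proof.* Average $W_n$ over a partition into $m_n\ge n$ equal intervals, with $m_n$ so large that the result $W_n'$ satisfies $\|W_n-W_n'\|_1\le1/n$. Then $W_n'$ is the graphon of a weighted graph with vertex weights $1/m_n\to0$. For every partition $\mathcal P$ of its vertices, $(W_n')_{\mathcal P}=(W_n)_{\mathcal P}$. So (2) holds and Section 3 applies to $(W_n')$. The last assertion follows because averaging contracts the $L^p$ norm. $\blacksquare$

A sequence of graphons is *uniformly upper regular* if there are $\eta_n\to0$ and a function $K:(0,\infty)\to(0,\infty)$ such that
$$\int_{|(W_n)_{\mathcal P}|\ge K(\varepsilon)}|(W_n)_{\mathcal P}|\le\varepsilon$$
for all $\varepsilon>0$ and all $\mathcal P$ with parts of measure at least $\eta_n$. For graphs, one takes $W_n=W^{G_n}/\|G_n\|_1$, uses only vertex partitions, and requires vertex weights at most $\eta_n$.

**Corollary 4** (the case $p=1$; [1, Theorem C.13]). *For every uniformly upper regular sequence of graphons or weighted graphs, $(W_n)$ has a subsequence converging in $\delta_\square$ to a graphon.*

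*Proof.* Discretize graphons as in Corollary 3, and follow Section 3. For fixed $k$ and large $n$ we have $\|W_{n,k}\|_1\le K(1)+1$, so the diagonal argument applies. Fatou's lemma gives $\int_{|U_k|>K(\varepsilon)}|U_k|\le\varepsilon$ for all $k$ and $\varepsilon$. Hence the martingale $(U_k)$ is uniformly integrable and converges in $L^1$. The final estimate is unchanged. $\blacksquare$

**Remark.** Lemma 2 also yields a quantitative weak regularity lemma, if one wants it. Following [6, 7], use the inequality of [8]: a martingale $M_0,\dots,M_N$ satisfies
$$\sum_{k<N}\|M_{k+1}-M_k\|_q^2\le\frac{\|M_N\|_q^2}{q-1}\qquad(1<q\le2).$$
Put $q=\min(p,2)$ and $N=\lceil 81/((q-1)\varepsilon^2)\rceil$. Let $G$ be $(C,100^{-N})$-upper $L^p$ regular and let $W=W^G/\|G\|_1$. Lemma 2 can be applied $N$ times, and one of the $N$ increments has $L^q$ norm at most $C\varepsilon/9$. So some partition $\mathcal P$ into at most $4^N$ parts, each of weight at least $100^{-N}$, satisfies $\|W-W_{\mathcal P}\|_\square\le C\varepsilon$.

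## Appendix. Sparse $W$-random graphs

For completeness we prove the second principal result of [1]. No new idea is claimed here. The argument condenses [1, §§6–7], using Berk's observation [12] that $U$-statistics are reverse martingales in place of Hoeffding's strong law.

Let $x_1,x_2,\dots$ be independent and uniform on $[0,1]$. All graphs below have vertex set $\{1,\dots,n\}$, equal vertex weights and no loops, with the vertices ordered by the values $x_i$. For a graphon $W$, let $H_n(W)$ be the graphon of the graph with edge weights $W(x_i,x_j)$.

Given the $x_i$ and $\rho_n>0$, independently for $i<j$ let $X_{ij}=\operatorname{sign}W(x_i,x_j)$ with probability $\min\{\rho_n|W(x_i,x_j)|,1\}$, and $X_{ij}=0$ otherwise. Let $\Gamma_n$ be the graphon of the graph with edge weights $X_{ij}$.

**Theorem 5** ([1, Theorem 2.14]). *Let $W$ be a graphon.*

*(a) Almost surely, $\|H_n(W)-W\|_1\to0$.*

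*(b) If $\rho_n\to0$ and $n\rho_n\to\infty$, then almost surely $\|\rho_n^{-1}\Gamma_n-W\|_\square\to0$.*

*Proof.* (a) Fix $\varepsilon>0$. Choose a continuous graphon $U$ such that $F=|W-U|$ has integral at most $\varepsilon^2$. Let $A_n$ be the average of $F(x_i,x_j)$ over $i<j\le n$, so that $\|H_n(W)-H_n(U)\|_1\le A_n$.

By symmetry, $A_n$ is the conditional expectation of $F(x_1,x_2)$ given the unordered set $\{x_1,\dots,x_n\}$ and $x_{n+1},x_{n+2},\dots$. So $(A_n)_{n\ge2}$ is a nonnegative reverse martingale, and Doob's maximal inequality gives
$$\mathbb P\big(\sup_n A_n>\varepsilon\big)\le \mathbb EA_2/\varepsilon\le\varepsilon.$$
By the Glivenko–Cantelli theorem, almost surely the $i$th smallest of $x_1,\dots,x_n$ is $i/n+o(1)$ uniformly in $i$, and then $H_n(U)\to U$ in $L^1$. Thus $\limsup_n\|H_n(W)-W\|_1\le\varepsilon+\varepsilon^2$ with probability at least $1-\varepsilon$. Let $\varepsilon\to0$.

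(b) Condition on a sequence $(x_i)$ for which (a) holds. Let $\tau_n$ clip real numbers to $[-1/\rho_n,1/\rho_n]$. The mean of $\rho_n^{-1}\Gamma_n$ is $E_n=\tau_n(H_n(W))$. As $\tau_n$ is $1$-Lipschitz,
$$\|E_n-W\|_1\le\|H_n(W)-W\|_1+\|\tau_n(W)-W\|_1\to0 .$$
Choose $M>\sup_n\|E_n\|_1$. Then $\sum_{i<j}\mathbb EX_{ij}^2=\sum_{i<j}|\mathbb EX_{ij}|\le M\rho_nn^2/2$.

As in Lemma 2, $\rho_nn^2\|\rho_n^{-1}\Gamma_n-E_n\|_\square$ is at most the maximum, over $f,g\in\{\pm1\}^n$, of
$$Z=\sum_{i<j}\big(f(i)g(j)+f(j)g(i)\big)(X_{ij}-\mathbb EX_{ij}).$$
A random variable $Y$ with $|Y|\le1$ satisfies $\mathbb Ee^Y\le1+\mathbb EY+\mathbb EY^2\le e^{\mathbb EY+\mathbb EY^2}$. By independence, $\mathbb Ee^{tZ}\le\exp(2Mt^2\rho_nn^2)$ for $0<t\le1/2$. Given $\varepsilon>0$, take $t=\min\{1/2,\varepsilon/(4M)\}$. Markov's inequality and a union bound give
$$\mathbb P\big(\|\rho_n^{-1}\Gamma_n-E_n\|_\square>\varepsilon\big)\le4^n\exp(-t\varepsilon\rho_nn^2/2).$$
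This is summable because $n\rho_n\to\infty$, and the Borel–Cantelli lemma finishes the proof. $\blacksquare$
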